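\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage{fullpage}

\newcommand{\fg}{\mathfrak{g}} \newcommand{\fh}{\mathfrak{h}}
\newcommand{\fz}{\mathfrak{z}} \newcommand{\fl}{\mathfrak{l}}
\newcommand{\fp}{\mathfrak{p}} \newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}} \newcommand{\fb}{\mathfrak{b}}
\newcommand{\bbZ}{\mathbb{Z}} \newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbF}{\mathbb{F}} \newcommand{\bbK}{\mathbb{K}}
\newcommand{\mcU}{\mathcal{U}} \newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcS}{\mathcal{S}} \newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcV}{\mathcal{V}} \newcommand{\mcZ}{\mathcal{Z}}
\newcommand{\mcN}{\mathcal{N}}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\Spec}{Spec} \DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Hom}{Hom} \DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch} \DeclareMathOperator{\rad}{rad}

\newtheorem{thm}{Theorem}[section]
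\newtheorem*{mainthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\begin{document}
\title{Inclusions of prime ideals and FCR factors of enveloping algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\fg$ be a reductive Lie algebra. We determine all inclusions between
prime ideals of $\mcU(\fg)$, and hence the Jacobson topology of its prime
spectrum. In Soergel's parametrization, an inclusion amounts to an inclusion
of varieties of weights together with the nonvanishing of a product of
Kazhdan--Lusztig elements in the group ring of the Weyl group. We also extend
the classification of FCR factors due to Musson and Willenbring from prime
ideals and semisimple Lie algebras to all ideals and all finite dimensional
Lie algebras. Finally we establish a chain of inclusions which they predicted
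for rings of invariant differential operators.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{}
Throughout, $F$ is an algebraically closed field of characteristic zero,
$\fg$ is a reductive Lie algebra over $F$, and $\mcZ$ is the center of
$\mcU=\mcU(\fg)$. By work of Duflo, Joseph and Vogan \cite{Du,Jo,Vo}, the
primitive ideals of $\mcU$ with a fixed central character, and the inclusions
among them, are described by the left preorder of Kazhdan and Lusztig.
Soergel \cite{So} parametrized all the prime ideals. This leaves the
inclusions between primes whose intersections with $\mcZ$ differ.

Borho and Joseph \cite{BJ} studied the topology of the spectrum by means of
sheets, and Papalexiou \cite{P1,P2} computed some order relations. Writing
after these works, Musson and Willenbring \cite[\S1.1, \S4]{MW} single out the
order on $\Spec\mcU$ as the central open problem. They point out that it is
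open even when the larger ideal is primitive, and they settle the case where
the larger ideal has finite codimension. In this paper we solve the problem
for every pair of prime ideals. Each closed subset of $\Spec\mcU$ is a finite
union of closures of points, so this also determines the Jacobson topology.

\subsection{}
An algebra \emph{has enough finite dimensional modules} if no nonzero element
kills all of them. Following \cite{KS}, it is \emph{FCR} if these modules are
moreover all semisimple. The main theorem of \cite{MW} identifies, for $\fg$
semisimple, the prime factors of $\mcU$ that are FCR. Thus it concerns the
primes of finite codimension above a given prime. For reductive $\fg$, only a
sufficient condition for having enough finite dimensional modules is given
there.

Our Main Theorem finds all the primes above a given prime. In particular it
gives the whole prime spectrum of each prime FCR factor
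(Corollary \ref{cor_regular}). In Theorem \ref{thm_FCR} and
Corollary \ref{cor_any} we then classify the FCR factors, prime or not, of the
enveloping algebra of any finite dimensional Lie algebra. The main theorem of
\cite{MW} is a special case.

\subsection{}
We need some notation. Let $\fh$ be a Cartan subalgebra, with roots $R$,
positive roots $R^+$, simple roots $B$, coroots $H_\alpha$ and Weyl group $W$.
Let $\rho$ be half the sum of the positive roots. The dot action
$w.\mu=w(\mu+\rho)-\rho$ induces an action on $\mcS=\mcS(\fh)$, given by
$(w.f)(\mu)=f(w^{-1}.\mu)$. We identify $\mcZ$ with the invariants of this
action by the Harish-Chandra isomorphism.

A \emph{weight} over an extension field $\bbF$ of $F$ is an $F$-linear map
$\mu:\fh\to\bbF$. It gives a Verma module $M(\mu)$ over $\bbF\otimes\mcU$,
with simple quotient $L(\mu)$. We write $I_\mu$ for the annihilator of $L(\mu)$
in $\bbF\otimes\mcU$. Put
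$R_\mu=\{\alpha\in R\mid\mu(H_\alpha)\in\bbZ\}$ and $R_\mu^+=R_\mu\cap R^+$.
Let $W_\mu$ be the Weyl group of $R_\mu$, with the Coxeter generators
determined by $R_\mu^+$. The set
$W^\mu=\{t\in W\mid t(R_\mu^+)\subseteq R^+\}$ is a transversal for $W/W_\mu$.

To $\mu$ we attach two elements of the group ring $\bbZ W$. Choose integers
$a_w$ such that $\ch L(\mu)=\sum_{w\in W_\mu}a_w\ch M(w.\mu)$. (If $\mu$ is
singular there are several choices, and any will do.) Set
\[
 a_\mu=\sum_{w\in W_\mu}a_w\,w,\qquad
 c_\mu=\sum_{w\in W}[M(w.\mu):L(\mu)]\,w^{-1}.
\]

Call a weight $\xi$ \emph{$\rho$-dominant} if $(\xi+\rho)(H_\alpha)\geq0$ for
all $\alpha\in R_\xi^+$. Its dot stabilizer $W_\xi^0$ is then a standard
parabolic subgroup of $W_\xi$. Let $X_\xi$ be the set of $x\in W_\xi$ that are
longest in $xW_\xi^0$. For $x\in W_\xi$ put
\[
 C^\xi_x=\sum_{z\in W_\xi}P_{z,x}(1)\,z,\qquad
 D^\xi_x=\sum_{z\in W_\xi}(-1)^{\ell(z)-\ell(x)}P_{w_0z,w_0x}(1)\,z.
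\]
Here the length function $\ell$, the longest element $w_0$ and the
Kazhdan--Lusztig polynomials $P_{z,x}$ are those of $W_\xi$.

\subsection{}
Let $\Omega$ be a prime ideal of $\mcS$, with zero set
$\mcV(\Omega)\subseteq\fh^*$. Its \emph{tautological weight} $\la_\Omega$ is
the natural map from $\fh$ to the field of fractions of $\mcS/\Omega$. Put
$I_\Omega=\mcU\cap I_{\la_\Omega}$. By \cite{So}, the prime ideals of $\mcU$
are exactly the ideals $I_\Omega$. Evaluation at $w.\la_\Omega$ has kernel
$w.\Omega$, so we may identify $\la_{w.\Omega}$ with $w.\la_\Omega$.

\begin{mainthm}
Let $\fg$ be reductive, and let $\Omega,\Omega'$ be prime ideals of $\mcS$ with
tautological weights $\la,\mu$.
\begin{enumerate}
\item We have $I_\Omega\subseteq I_{\Omega'}$ if and only if there is $v\in W$
such that
\[
 \Omega\subseteq v.\Omega'\qquad\text{and}\qquad a_\la\,v\,c_\mu\neq0
 \ \text{ in }\bbZ W.
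\]
\item Suppose that $\la$ and $\mu$ are $\rho$-dominant, and let $x\in X_\la$,
$y\in X_\mu$. Then $I_{x.\Omega}\subseteq I_{y.\Omega'}$ if and only if there is
$v\in W$ such that
\[
 \Omega\subseteq v.\Omega'\qquad\text{and}\qquad
 D^\la_x\,v\,C^\mu_{y^{-1}}\neq0\ \text{ in }\bbZ W.
\]
\end{enumerate}
\end{mainthm}

Every prime of $\mcS$ has the form $x.\Omega$ as in (2), so either part covers
all pairs of prime ideals of $\mcU$. When $\Omega=\Omega'$ is maximal, (2) is
the Joseph--Vogan theorem, with the left preorder expressed by the nonvanishing
of a product as in \cite[Chapter 5]{Lu}. That case is an input to our proof.
In general the two Kazhdan--Lusztig elements come from different reflection
subgroups of $W$. When $I_{\Omega'}$ has finite codimension we have $c_\mu=1$,
and (1) becomes \cite[Theorem 4.2]{MW}. One might hope that the order is
generated by the inclusions in $\Spec\mcS$ and the known inclusions over each
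prime of $\mcZ$. Example \ref{ex_sl4} shows that this fails for
$\mathfrak{sl}_4$, even above an FCR prime.

In Section \ref{sec_weyl} we decide from its character whether a module in
category $\mcO$ has annihilator contained in $I_\mu$. In
Section \ref{sec_families} we realize $I_\Omega$ as the annihilator of a family
of induced modules, an idea from \cite{So,BJ}. We then show that a primitive
ideal containing $I_\Omega$ contains the annihilator of a single member of the
family. (Our information on \cite{BJ,P1,P2} is indirect, chiefly through
\cite{MW} and \cite{Br}, and we have not been able to compare this step with
those papers.) The Main Theorem follows in Section \ref{sec_proof}.
Section \ref{sec_FCR} treats FCR factors, and Section \ref{sec_diff} treats
invariant differential operators.

\section{Weyl group combinatorics}\label{sec_weyl}

Fix a $\rho$-dominant weight $\xi$, and omit it from the notation $C_x^\xi$,
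$D_x^\xi$. Every weight in $W.\xi$ is uniquely of the form $tx.\xi$ with
$t\in W^\xi$ and $x\in X_\xi$. Recall also that for any weight $\mu$,
\begin{equation}\label{eq_integral}
 w.\mu-\mu\in\bbZ R\iff w\in W_\mu\iff w.\mu-\mu\in\bbZ R_\mu,
\end{equation}
see \cite[3.4]{Hu}.

The $C_x$ form a basis of $\bbZ W_\xi$. Write $C_zC_y=\sum_xh_{z,y,x}C_x$, and
let $\leq_L$ be the left preorder on $W_\xi$, in which $1$ is the largest
element. We use the following standard properties \cite{KL,Lu}.
\begin{itemize}
\item The integers $h_{z,y,x}$ are nonnegative, and $x\leq_Ly$ if and only if
$h_{z,y,x}>0$ for some $z$.
\item If $x\leq_Ly$, and $s$ is a Coxeter generator with $ys<y$, then $xs<x$.
In particular, $x\leq_Ly$ and $y\in X_\xi$ imply $x\in X_\xi$.
\item If $sy<y$ then $sC_y=C_y$. Also $P_{z,y}=P_{z^{-1},y^{-1}}$.
\end{itemize}
The representation theory that we need is collected in the next statement.

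\begin{thm}\label{thm_known}
Let $x,y\in X_\xi$.
\begin{enumerate}
\item $[M(z.\xi):L(x.\xi)]$ equals $P_{z,x}(1)$ if $z\in W_\xi$, and is zero if
$z\in W\setminus W_\xi$.
\item $I_{x.\xi}\subseteq I_{y.\xi}$ if and only if $x\leq_Ly$.
\item For any weight $\mu$ and any $t\in W^\mu$ we have $I_{t.\mu}=I_\mu$.
\end{enumerate}
\end{thm}

Part (1) is the Kazhdan--Lusztig conjecture \cite{BB,BK}, in the general form
given by \cite{So2} and the translation principle; see \cite[Chapters 7, 8]{Hu}.
Part (2) is the theorem of Joseph and Vogan \cite{Jo,Vo}, combined with (1) and
the translation principle for primitive ideals \cite[Kapitel 5]{Ja}. Part (3)
is \cite[Satz 5.16]{Ja}.

These results are usually stated for complex semisimple Lie algebras, but they
hold in our setting. Indeed, the center of $\fg$ acts by the same scalars on
all the modules being compared. Moreover $\fg$ has a split rational form, and
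any weight is defined over a finitely generated field, which embeds in
$\mathbb C$. The formation of $M(\mu)$, $L(\mu)$ and $I_\mu$ commutes with
field extension.

Let $\langle\;,\;\rangle$ be the bilinear form on $\bbZ W$ for which $W$ is an
orthonormal basis.

\begin{lem}\label{lem_formulas}\
\begin{enumerate}
\item For $g\in W$, $t\in W^\xi$ and $x\in X_\xi$ we have
$[M(g.\xi):L(tx.\xi)]=\langle g,tC_x\rangle$.
\item For $x\in X_\xi$ we have $c_{x.\xi}=xC_{x^{-1}}$, and we may take
$a_{x.\xi}=D_xx^{-1}$.
\item If $\la$ is any weight, $a_\la=\sum a_ww$ and $t\in W^\la$, then
$\ch L(t.\la)=\sum a_w\ch M(tw.\la)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The weight $t.\xi$ is $\rho$-dominant. Conjugation by $t$ is an isomorphism
of Coxeter groups $W_\xi\to W_{t.\xi}$ which takes $X_\xi$ to $X_{t.\xi}$. Now
apply Theorem \ref{thm_known}(1) to $t.\xi$.

(2) By (1), $c_{x.\xi}=\sum_zP_{z,x}(1)(zx^{-1})^{-1}=xC_{x^{-1}}$. The
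inversion formula \cite[Theorem 3.1]{KL} says that
$\langle D_x,C_y\rangle=\delta_{x,y}$. Together with (1) this gives
$\ch L(x.\xi)=\sum_z\langle D_x,z\rangle\ch M(z.\xi)$.

(3) Apply (1) to the $\rho$-dominant weight in $W_\la.\la$. For $w\in W_\la$,
it shows that all composition factors of $M(tw.\la)$ have the form $L(t.\eta)$
with $\eta\in W_\la.\la$, and that
$[M(tw.\la):L(t.\eta)]=[M(w.\la):L(\eta)]$. The claim follows.
\end{proof}

\begin{prop}\label{prop_pointwise}
Let $\mu\in\fh^*$ and $b=\sum_gb_gg\in\bbZ W$. Suppose that $N$ is a module in
category $\mcO$ with $\ch N=\sum_gb_g\ch M(g.\mu)$. Then
$\Ann N\subseteq I_\mu$ if and only if $b\,c_\mu\neq0$.
\end{prop}

\begin{proof}
Write $\mu=y.\xi$ with $\xi$ $\rho$-dominant and $y\in X_\xi$. By
Lemma \ref{lem_formulas} we have $bc_\mu=byC_{y^{-1}}$ and
\[
 [N:L(tx.\xi)]=\langle by,tC_x\rangle\qquad(t\in W^\xi,\ x\in X_\xi).
\]
Right multiplication by $C_{y^{-1}}$ is adjoint to right multiplication by
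$C_y$, and every $x\leq_Ly$ lies in $X_\xi$. So for $t\in W^\xi$ and
$z\in W_\xi$,
\[
 \langle bc_\mu,tC_z\rangle=\langle by,tC_zC_y\rangle
 =\sum_{x\leq_Ly}h_{z,y,x}\,[N:L(tx.\xi)].
\]
The elements $tC_z$ form a basis of $\bbZ W$, and every term on the right is
nonnegative. Hence $bc_\mu\neq0$ if and only if $N$ has a composition factor
$L(tx.\xi)$ with $x\leq_Ly$. By Theorem \ref{thm_known}(2),(3), this says that
the annihilator of some composition factor of $N$ lies in $I_\mu$.

Now $\Ann N$ is contained in each of these annihilators and contains a product
of them. Since $I_\mu$ is prime, the condition is equivalent to
$\Ann N\subseteq I_\mu$.
\end{proof}

\section{Prime factors of enveloping algebras}\label{sec_families}

Fix a prime ideal $\Omega$ of $\mcS$. Let $A=\mcS/\Omega$, with field of
fractions $\bbF$, and write $\la=\la_\Omega$ and $a_\la=\sum a_ww$. For
$\nu\in\mcV(\Omega)$, let $M_\nu$ be the corresponding maximal ideal of $A$.
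Note that $A$ is a finitely generated $\mcZ$-module.

\begin{lem}\label{lem_family}
There are $t\in W^\la$ and a $\mcU\otimes A$-module $\mcN$ with the following
properties.
\begin{enumerate}
\item $\mcN$ is generated by a highest weight vector $e$ of weight $t.\la$.
It is the direct sum of its weight spaces $\mcN_\beta$, of weight $t.\la-\beta$
for $\beta\in\bbN B$, and these are free $A$-modules of finite rank. The center
$\mcZ$ acts through $\mcZ\subseteq\mcS\to A$.
\item $\Ann_\mcU\mcN=I_\Omega$.
\item For $\nu\in\mcV(\Omega)$, the highest weight module
$N_\nu=\mcN/M_\nu\mcN$ has character $\sum a_w\ch M(tw.\nu)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $R'=\{\alpha\in R\mid\la(H_\alpha)\in F\}$. The coroots of $R'$ are the
coroots lying in a certain subspace of $\fh$. Hence there is $t\in W$ such that
$t(R')$ is the root system of the Levi factor $\fl\supseteq\fh$ of a standard
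parabolic subalgebra $\fp$ \cite[VI.1.7, Proposition 24]{Bo}. After multiplying
$t$ on the left by an element of the Weyl group of $\fl$, we may assume that
$t(R'\cap R^+)\subseteq R^+$. Since $R_\la\subseteq R'$, we have $t\in W^\la$.

Pick $\nu_0\in\mcV(\Omega)$. The map $t.\la-t.\nu_0:\fh\to A$ vanishes on the
coroots of $\fl$. Extended by zero on root vectors, it is therefore a Lie
algebra homomorphism $\fp\to A$, and it makes $A$ a $\fp$-module. Let $L_\fl$
be the simple $\fl$-module of highest weight $t.\nu_0$, and set
\begin{equation}\label{eq_family}
 \mcN=\mcU\otimes_{\mcU(\fp)}(L_\fl\otimes_FA).
\end{equation}
Then (1) follows from the PBW theorem and the invariance of $\mcZ$ under $t$.

We claim that $\bbF\otimes_A\mcN$ is simple. Otherwise it has a highest weight
vector of some weight $\eta\neq t.\la$. Then $\eta\in W.\la$ and
$t.\la-\eta\in\bbZ R$. By \eqref{eq_integral}, $t.\la-\eta$ lies in the span of
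$R_{t.\la}\subseteq t(R')$. So the vector belongs to
$1\otimes(L_\fl\otimes\bbF)$. This is impossible, because $L_\fl\otimes\bbF$ is
a simple $\bbF\otimes\fl$-module of highest weight $t.\la$.

Thus $\bbF\otimes_A\mcN=L(t.\la)$. As $\mcN$ is free over $A$, its annihilator
in $\mcU$ is $\mcU\cap I_{t.\la}$. This equals $I_\Omega$ by
Theorem \ref{thm_known}(3), which proves (2).

Finally, the multiplicity of $t.\nu-\beta$ in $N_\nu$ and that of
$t.\la-\beta$ in $L(t.\la)$ are both equal to the rank of $\mcN_\beta$. For
$w\in W_\la$ the difference $tw.\la-t.\la$ lies in $\bbZ R$, so it equals its
specialization $tw.\nu-t.\nu$. Hence (3) follows from
Lemma \ref{lem_formulas}(3).
\end{proof}

The ideal $I_\Omega$ is the intersection of the ideals $\Ann N_\nu$. A prime
containing an infinite intersection of ideals need not contain any one of them.
The key step is that this does not happen here for primitive ideals. We use the
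fact that $\mcU/I_\mu$ satisfies the descending chain condition on two-sided
ideals. This holds because the ideals of a central reduction of $\mcU$ embed,
as an ordered set, into the submodules of a Verma module \cite[\S4]{BG}.

\begin{prop}\label{prop_special}
Let $\mu\in\fh^*$. Then $I_\Omega\subseteq I_\mu$ if and only if
$\Ann N_\nu\subseteq I_\mu$ for some $\nu\in\mcV(\Omega)\cap W.\mu$.
\end{prop}

\begin{proof}
The condition is sufficient, since $I_\Omega$ kills each $N_\nu$. Conversely,
assume that $I_\Omega\subseteq I_\mu$. Let $\fm=I_\mu\cap\mcZ$, and let $J$ be
the intersection of the ideals $\Ann N_\nu$ for $\nu$ in the finite set
$\mcV(\Omega)\cap W.\mu$. If this set is empty, take $J=\mcU$. Since $I_\mu$ is
prime, it suffices to prove that $J\subseteq I_\mu$.

For each $k$, the $A$-module $A/\fm^kA$ has finite length. Its composition
factors have the form $A/M_\nu$ with $\nu\in\mcV(\Omega)\cap W.\mu$. Tensoring
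a composition series with $\mcN$ shows that
\begin{equation}\label{eq_power}
 J^n\mcN\subseteq\fm^k\mcN\quad\text{for all sufficiently large }n
 \text{ (depending on $k$).}
\end{equation}

Suppose that $J\not\subseteq I_\mu$. The descending chain $J^n+I_\mu$
stabilizes at an ideal $T$, and $T\neq I_\mu$ because $I_\mu$ is prime. Choose a
nonzero finite dimensional submodule $E$ of $T/I_\mu$ for the adjoint action.
Let $\mcN'$ be the sum of the $\mcN_\beta$ for which $-\beta$ is a weight of
$E$, and put
\[
 H=\Hom_\fg(E,\mcU),\qquad Q=\Hom_F(E,\mcN').
\]
Define $\epsilon:H\to Q$ by $\epsilon(f)(u)=f(u)e$. This map is $\mcZ$-linear,
and $Q$ is a finitely generated $\mcZ$-module. By the Artin--Rees lemma there
is $k$ such that
\begin{equation}\label{eq_AR}
 \epsilon(H)\cap\fm^kQ\subseteq\fm\,\epsilon(H).
\end{equation}

For this $k$, choose $n$ as in \eqref{eq_power} with $J^n+I_\mu=T$. The adjoint
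action on $\mcU$ is semisimple, so the inclusion $E\to T/I_\mu$ lifts to some
$f\in H$ with $f(E)\subseteq J^n$. Then
\[
 f(E)e\subseteq\fm^k\mcN\cap\mcN'=\fm^k\mcN',
\]
that is, $\epsilon(f)\in\fm^kQ$. By \eqref{eq_AR} we can write $f=f_1+f_2$ with
$f_1\in\fm H$ and $\epsilon(f_2)=0$.

Clearly $f_1(E)\subseteq\fm\mcU\subseteq I_\mu$. The space $f_2(E)$ is stable
under the adjoint action, so $f_2(E)\mcU=\mcU f_2(E)$. It kills $e$ and commutes
with $A$, and therefore it kills $\mcN$. Thus
$f_2(E)\subseteq I_\Omega\subseteq I_\mu$. We conclude that
$f(E)\subseteq I_\mu$, which contradicts $E\neq0$.
\end{proof}

\section{Proof of the main result}\label{sec_proof}

\begin{proof}[Proof of the Main Theorem]
(1) Suppose first that $\Omega'$ is maximal, so that $\mu\in\fh^*$. The
condition $\Omega\subseteq v.\Omega'$ then says that $v.\mu\in\mcV(\Omega)$.
For such $v$, Lemma \ref{lem_family} gives
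\[
 \ch N_{v.\mu}=\sum_wa_w\ch M(twv.\mu).
\]
By Proposition \ref{prop_pointwise}, $\Ann N_{v.\mu}\subseteq I_\mu$ if and only
if $ta_\la vc_\mu\neq0$. Since $t$ is a unit in $\bbZ W$, the result follows
from Proposition \ref{prop_special}.

In general, let $\bbK$ be an algebraic closure of the field of fractions of
$\mcS/\Omega'$, and regard $\mu$ as a weight over $\bbK$. Let $\bbF$ be the field
of fractions of $\mcS/\Omega$. Because $F$ is algebraically closed,
$\bbK\otimes_F\bbF$ is a domain. So $\widetilde\Omega=\bbK\otimes\Omega$ is a
prime ideal of $\bbK\otimes\mcS$. Its tautological weight is $\la$, regarded as
a weight over the field of fractions $\widetilde\bbF$ of $\bbK\otimes_F\bbF$.
In particular we may use the same element $a_\la$ for it.

The corresponding simple module $\widetilde\bbF\otimes_\bbF L(\la)$ is a
localization of the free $\bbK\otimes_F\bbF$-module $\bbK\otimes_FL(\la)$.
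Therefore
\[
 I_{\widetilde\Omega}=\Ann_{\bbK\otimes\mcU}\bigl(\bbK\otimes_FL(\la)\bigr)
 =\bbK\otimes I_\Omega.
\]
Since $I_{\Omega'}=\mcU\cap I_\mu$, we have $I_\Omega\subseteq I_{\Omega'}$ if
and only if $I_{\widetilde\Omega}\subseteq I_\mu$ in $\bbK\otimes\mcU$. Also,
$v.\mu$ is a zero of $\widetilde\Omega$ if and only if
$\Omega\subseteq v.\Omega'$. Now apply the case already proved, over the ground
field $\bbK$.

(2) Apply (1) to $x.\Omega$ and $y.\Omega'$. By Lemma \ref{lem_formulas}(2) we
may use $a_{x.\la}=D_x^\la x^{-1}$ and $c_{y.\mu}=yC^\mu_{y^{-1}}$. It remains
to replace $v$ by $xvy^{-1}$.
\end{proof}

Let $P^+=\{\mu\in\fh^*\mid\dim L(\mu)<\infty\}$. As in \cite{MW}, a prime
$\Omega$ is \emph{strongly dominant} if $P^+\cap\mcV(\Omega)$ is dense in
$\mcV(\Omega)$. In that case $\la=\la_\Omega$ is $\rho$-dominant and regular,
since for $\alpha\in R_\la^+$ the integer $(\la+\rho)(H_\alpha)$ can be computed
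at a point of $P^+$. So the next result applies to all strongly dominant
primes.

\begin{cor}\label{cor_regular}
Suppose that $\la=\la_\Omega$ is $\rho$-dominant and regular. Let $\Omega'$ be
any prime of $\mcS$, with tautological weight $\mu$.
\begin{enumerate}
\item $I_{\Omega'}\subseteq I_\Omega$ if and only if
$\Omega'\subseteq v.\Omega$ for some $v\in W$.
\item $I_\Omega\subseteq I_{\Omega'}$ if and only if there are $u,v\in W$ with
$\Omega\subseteq v.\Omega'$ and
\[
 \sum_{w\in W_\la}\det(w)\,[M(uwv.\mu):L(\mu)]\neq0.
\]
\item For $w\in W$, the conditions $I_\Omega\subseteq I_{w.\Omega}$,
$I_\Omega=I_{w.\Omega}$ and $w\in W^\la$ are equivalent.
\end{enumerate}
\end{cor}

\begin{proof}
We have $c_\la=1$ and $a_\la=D_1^\la=\sum_{w\in W_\la}\det(w)w$. Part (1)
follows because $a_\mu\neq0$. The sum in (2) is the coefficient of $u^{-1}$ in
$a_\la vc_\mu$, which gives (2).

For (3), write $w=ty$ with $t\in W^\la$ and $y\in W_\la$. By
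Theorem \ref{thm_known}(3), $I_{w.\Omega}=I_{y.\Omega}$. So it suffices to show
that $I_\Omega\subseteq I_{y.\Omega}$ forces $y=1$. The Main Theorem gives $v$
with $\Omega\subseteq v.\Omega$ and $D_1^\la vC^\la_{y^{-1}}\neq0$. Then
$\Omega=v.\Omega$, so $v$ preserves $R_\la$ and commutes with $D_1^\la$. Hence
$D_1^\la C^\la_{y^{-1}}\neq0$. If $y\neq1$, some Coxeter generator $s$ of
$W_\la$ satisfies $sC^\la_{y^{-1}}=C^\la_{y^{-1}}$. As $D_1^\la s=-D_1^\la$,
the product would then vanish.
\end{proof}

There are two familiar kinds of inclusion $I_\Gamma\subseteq I_{\Gamma'}$: those
with $\Gamma\subseteq\Gamma'$, and those with $\Gamma'\in W.\Gamma$. We show
that they do not generate the order.

\begin{ex}\label{ex_sl4}
Let $\fg=\mathfrak{sl}_4$. We describe a weight $\nu$ by the coordinates of
$\nu+\rho$, taken modulo $(1,1,1,1)$. Let $\mcV(\Omega)$ be the line of weights
$(a,b,a-2,b-2)$. Then $\la=\la_\Omega$ is $\rho$-dominant and regular, and
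$W_\la$ is generated by the transpositions $(13)$ and $(24)$. Since
$s_2\in W^\la$ and $s_2.\Omega$ is strongly dominant, $\mcU/I_\Omega$ is FCR by
\cite{MW}.

Let $\xi=(4,3,2,1)\in\mcV(\Omega)$ and $y=s_1s_3s_2$. Then
\[
 D_1^\la\,C^\xi_{y^{-1}}=(1-(13))(1-(24))\,(1+s_2)(1+s_1)(1+s_3).
\]
No nontrivial element of $W_\la$ is a product of distinct simple reflections,
so the coefficient of the identity is $1$. Therefore
$I_\Omega\subseteq I_{y.\xi}$.

Suppose this inclusion came from a chain of inclusions of the two kinds above.
The dimension would drop exactly once along the chain. So we would have
\[
 I_\Omega\subseteq I_{w.\Omega}\subseteq I_{x.\xi}\subseteq I_{y.\xi}
 \qquad\text{with } x.\xi\in w.\mcV(\Omega).
\]
By Corollary \ref{cor_regular}(3), $w\in W^\la$. Hence in the arrangement
$x.\xi$ of $4,3,2,1$, the entry $4$ precedes $2$, and $3$ precedes $1$. Next,
$x\leq_Ly$ and $ys_2<y$ give $xs_2<x$, so $2$ precedes $3$. Thus
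$x.\xi=(4,2,3,1)$ and $x=s_2$. Since also $y\leq_Ls_2$, the elements $s_2$ and
$y$ would lie in the same left cell. But their Robinson--Schensted shapes are
$(3,1)$ and $(2,2)$, a contradiction.
\end{ex}

\section{FCR factors of enveloping algebras}\label{sec_FCR}

Write $\fg=\fg_{ss}\oplus\fz$, where $\fz$ is the center, and identify $\fz^*$
with the space of weights vanishing on all coroots. For an ideal $I$ of $\mcU$,
let $I^+$ be the intersection of the ideals $I_\mu\supseteq I$ with
$\mu\in P^+$. We shall use \cite[Proposition 1]{So}, which states that
\begin{equation}\label{eq_dense}
 I_\Omega=\bigcap_{\mu\in\Lambda}I_\mu
 \quad\text{whenever $\Lambda$ is a dense subset of $\mcV(\Omega)$.}
\end{equation}

\begin{lem}\label{lem_fd}
Let $I$ be an ideal of $\mcU$. For a finite dimensional simple
$\fg_{ss}$-module $L$ with highest weight $\eta$, let
$\fb_L\subseteq\mcS(\fz)$ be the ideal obtained by restricting the functions in
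$I\cap\mcZ$ to $\eta+\fz^*$.
\begin{enumerate}
\item The finite dimensional $\mcU/I$-modules are the finite direct sums of
modules $L\otimes Q$, where $Q$ is a finite dimensional
$\mcS(\fz)/\fb_L$-module. In particular they depend only on $I\cap\mcZ$.
\item There is $d$ such that $(I^+)^d$ kills every finite dimensional
$\mcU/I$-module.
\end{enumerate}
\end{lem}

\begin{proof}
(1) A finite dimensional $\fg$-module is the direct sum of its
$\fg_{ss}$-isotypic components $L\otimes Q$. On such a component $\mcU$ acts
through the surjection $\pi_L:\mcU\to\End(L)\otimes\mcS(\fz)$. We have
$\pi_L(I)=\End(L)\otimes\fb$ for some ideal $\fb$ of $\mcS(\fz)$. Taking
invariants under the adjoint action gives $\fb=\pi_L(I\cap\mcZ)=\fb_L$.

(2) By (1) and the Nullstellensatz,
$\pi_L(I^+)\subseteq\End(L)\otimes\sqrt{\fb_L}$. The ideal $\fb_L$ is generated
by the restrictions of a fixed finite generating set of $I\cap\mcZ$. So the
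number and degrees of its generators are bounded independently of $L$. The
effective Nullstellensatz \cite{Ko} gives an exponent $d$, depending only on
these bounds and on $\dim\fz$, with $(\sqrt{\fb_L})^d\subseteq\fb_L$.
\end{proof}

\begin{thm}\label{thm_FCR}
Let $\fg$ be reductive, and let $I$ be a proper semiprime ideal of $\mcU$. Let
$Y\subseteq\fh^*$ be the zero set of $I\cap\mcZ$, with its reduced structure.
\begin{enumerate}
\item $\mcU/I$ has enough finite dimensional modules if and only if $I$ is a
finite intersection of ideals $I_\Omega$ with $\Omega$ strongly dominant.
\item $\mcU/I$ is FCR if and only if the condition in (1) holds and, for every
$\mu\in Y\cap P^+$, the Zariski tangent space satisfies $T_\mu Y\cap\fz^*=0$.
\item For a prime $\Omega'$ of $\mcS$, the algebra $\mcU/I_{\Omega'}$ has enough
finite dimensional modules only if $\Omega'=w.\Omega$ with $w\in W$ and $\Omega$
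strongly dominant. For any such $w$ and $\Omega$, the following are equivalent:
\begin{enumerate}
\item $\mcU/I_{w.\Omega}$ has enough finite dimensional modules;
\item $I_{w.\Omega}=I_\Omega$;
\item $w\in W^\la$, where $\la=\la_\Omega$.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{proof}
(1) The condition is sufficient by \eqref{eq_dense}. Conversely, if $\mcU/I$ has
enough finite dimensional modules, then $(I^+)^d\subseteq I$ by
Lemma \ref{lem_fd}(2). As $I$ is semiprime,
$I=I^+=\bigcap_{\mu\in\Lambda}I_\mu$ for some $\Lambda\subseteq P^+$. The set
$\Lambda$ meets each irreducible component of its closure in a dense subset.
So the prime ideals of these components are strongly dominant, and
\eqref{eq_dense} gives the required expression for $I$.

(2) The finite dimensional modules over a finitely generated commutative
algebra are all semisimple exactly when its tangent spaces at closed points are
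all zero. Apply this to the algebras $\mcS(\fz)/\fb_L$. By
Lemma \ref{lem_fd}(1), all finite dimensional $\mcU/I$-modules are semisimple if
and only if, for each $\mu\in Y\cap P^+$, the differentials $d_\mu f$ with
$f\in I\cap\mcZ$ have no common nonzero null vector in $\fz^*$.

It remains to see that these differentials cut out $T_\mu Y$. Since $I$ is
semiprime, $I\cap\mcZ$ is a radical ideal, so it consists of all invariants
vanishing on $Y$. Let $f\in\mcS$ vanish on $Y$. Choose $g\in\mcS$ with
$g(\mu)=1$ which vanishes at the other points of $W.\mu$. Then $gf$ vanishes to
second order at those points. As $\mu$ has trivial stabilizer, the element
$\sum_ww.(gf)$ of $I\cap\mcZ$ has differential $d_\mu f$ at $\mu$.

(3) If $\mcU/I_{\Omega'}$ has enough finite dimensional modules, then by (1) and
primeness $I_{\Omega'}=I_\Omega$ for a strongly dominant $\Omega$. By the Main
Theorem each of $\Omega$, $\Omega'$ lies in a conjugate of the other, so they are
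conjugate.

The ideals $I_{w.\Omega}$ and $I_\Omega$ both meet $\mcZ$ in $\Omega\cap\mcZ$.
By Lemma \ref{lem_fd}(1) they kill the same finite dimensional modules, and by
(1) the common annihilator of these modules is $I_\Omega$. Thus (a) and (b) are
equivalent. The equivalence of (b) and (c) is Corollary \ref{cor_regular}(3).
\end{proof}

When $\fz=0$, part (3) is the main theorem of \cite{MW}. In general the tangent
condition is needed. For instance, let $\fg=\mathfrak{sl}_2\oplus Fz$, with
positive coroot $H$. The primes $(H-z)$ and $(H-z^2)$ are both strongly dominant.
The first gives an FCR factor, while for the second the tangent condition fails
at $\mu=0$.

\begin{cor}\label{cor_any}
Let $\fa$ be any finite dimensional Lie algebra over $F$, and let $\fg$ be the
reductive Lie algebra $\fa/[\fa,\rad\fa]$. The nonzero FCR factors of
$\mcU(\fa)$ are exactly the factors of $\mcU(\fg)$ described in
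Theorem \ref{thm_FCR}(2).
\end{cor}

\begin{proof}
If $\mcU(\fa)/I$ is FCR, then $I$ is an intersection of annihilators of finite
dimensional simple modules. So $I$ is semiprime. It contains $[\fa,\rad\fa]$,
which acts as zero on all such modules \cite[1.7.1]{Di}.
\end{proof}

\section{Invariant differential operators}\label{sec_diff}

For the dual pairs $(K,\fg)$ considered in \cite[\S5]{MW}, there is a surjection
$\phi:\mcU\to\mcD(V)^K$ onto a ring of invariant differential operators. Its
kernel is a prime $I_\Omega$, determined by the highest weights occurring in
$\mcO(V)$. The Main Theorem therefore describes $\Spec\mcD(V)^K$ as an ordered
set. We close with two more specific results.

\subsection{Case A}
Here $K=GL_k$, $V=M_{p,k}\times M_{k,q}$ and $\fg=\mathfrak{gl}_n$, where
$n=p+q$. Since $\fg$ is not semisimple, the main theorem of \cite{MW} does not
apply.

\begin{prop}
In Case A, the algebra $\mcD(V)^K$ is FCR if and only if $k<n$.
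\end{prop}

\begin{proof}
If $k\geq n$, then $\ker\phi=0$ by \cite[Theorem 5.2]{MW}. So $Y=\fh^*$ and the
tangent condition fails.

If $k<n$, then by \cite[\S6]{MW} we have $\ker\phi=I_\Omega$, where $\Omega$ is
the strongly dominant prime defined by $\mu_{k+1}=\dots=\mu_n=0$. So $Y$
consists of the weights $\mu$ for which each of $1,\dots,n-k$ occurs among the
numbers $\mu_j+n+1-j$. For $\mu\in Y\cap P^+$ these numbers are distinct, so
only one component of $Y$ passes through $\mu$. It is an affine subspace on
which some coordinate is constant. Hence $T_\mu Y$ does not contain the vector
$(1,\dots,1)$, which spans $\fz^*$. Now apply Theorem \ref{thm_FCR}(2).
\end{proof}

\subsection{Case B}
Let $K=O_{2p}$, $V=M_{2p,n}$ and $\fg=\mathfrak{sp}_{2n}$, where $1\leq p<n$.
Put $m=n-p$ and $r=\min(p,m)$. By \cite[Lemma 7.2]{MW} and its proof, the
closure of the set of highest weights in $\mcO(V)$ has irreducible components
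\[
 \mcV(\Omega_i)=\{(\underbrace{-p,\dots,-p}_{m-i},\,
 \underbrace{-p-1,\dots,-p-1}_{2i},\,\underbrace{*,\dots,*}_{p-i})\},
 \qquad0\leq i\leq r,
\]
in the standard coordinates, where the stars are arbitrary. Put
$I_i=I_{\Omega_i}$. Musson and Willenbring show that $\ker\phi=I_0$. They expect
the $I_i$ to form a strictly increasing chain, and verify this for $p=1$.

\begin{thm}
We have $I_0\subsetneq I_1\subsetneq\dots\subsetneq I_r$.
\end{thm}

\begin{proof}
Let $\Gamma_i$ be the prime ideal of the set of weights whose first $m+i$
coordinates equal $-p$. Then
$\Omega_0=\Gamma_0\subsetneq\Gamma_1\subsetneq\dots\subsetneq\Gamma_r$. By
\eqref{eq_dense} the ideals $I_{\Gamma_i}$ increase. They increase strictly by
the Main Theorem, since the dimensions of the $\mcV(\Gamma_i)$ decrease. So it
suffices to show that $I_{\Omega_i}=I_{\Gamma_i}$ for $1\leq i\leq r$.

Put $s=m+i$, so that $s\geq2i$. We apply the construction of
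Lemma \ref{lem_family} to $\Gamma_i$ and to $\Omega_i$. In both cases we can take
for $t$ the permutation which moves the last $p-i$ coordinates to the front,
keeping the order within each block. Then
$\fl=\mathfrak{gl}_1^{\,p-i}\times\mathfrak{sp}_{2s}$. The inducing modules in
\eqref{eq_family} are $\mcU(\mathfrak{gl}_1^{\,p-i})\otimes L_+$ and
$\mcU(\mathfrak{gl}_1^{\,p-i})\otimes L_-$ respectively. Using
$\rho=(n,\dots,1)$, we find that $L_+$ and $L_-$ are the simple
$\mathfrak{sp}_{2s}$-modules with highest weights
\[
 (-i,\dots,-i)\qquad\text{and}\qquad
 (\underbrace{-i,\dots,-i}_{s-2i},\,\underbrace{-i-1,\dots,-i-1}_{2i}).
\]
The annihilator of an induced module depends only on the annihilator of the
inducing module \cite[5.1.7]{Di}. So we need only show that
$\Ann L_+=\Ann L_-$.

Let $V'=M_{2i,s}$. By duality for the pair $(O_{2i},\mathfrak{sp}_{2s})$, the
module $L_+$ is the space of $O_{2i}$-invariants in $\mcO(V')$, and $L_-$ is the
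space of polynomials that transform by the determinant (\cite{KV}; see also
\cite[Lemma 7.1]{MW}). Let $\delta$ be a $2i\times2i$ minor, so that
$\delta L_\pm\subseteq L_\mp$.

Suppose that $\partial\in\mcD(V')$ kills one of $L_+$, $L_-$, and let $f$ belong
to the other. Then $\partial(\delta^jf)=0$ for all odd $j>0$. By the Leibniz
rule, $\delta^{-j}\partial(\delta^jf)$ is a polynomial in $j$ with coefficients
in $\mcO(V')[\delta^{-1}]$. It therefore vanishes identically, and setting $j=0$
gives $\partial f=0$. Since $\mcU(\mathfrak{sp}_{2s})$ acts by differential
operators, the two annihilators coincide.
\end{proof}

\end{document}
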